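\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\heading}[1]{\par\bigskip\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{borsuk}{Borsuk's theorem}
\newtheorem*{kuratowski}{Kuratowski's theorem}

\title{Embedding products of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Skopenkov determined the least dimension of a Euclidean space containing a
given product of graphs. We give a short proof of his theorem, which covers
piecewise linear and topological embeddings at once. An embedding in a smaller
dimension would give an odd map from a sphere of pairs of distinct points to a
sphere of the same dimension. Multiplying explicit cycles, one for each factor,
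we show that this map has even degree, contrary to Borsuk's theorem.
\end{abstract}

\maketitle

\heading{Introduction.}
This note contains a short proof of a theorem of M.~Skopenkov \cite{Sk03}.
Its best known special case,
$$
\text{neither $(K_5)^n$ nor $(K_{3,3})^n$ embeds into $\R^{2n}$,}
$$
answers a question of Menger \cite{Men29}. As usual, $K_n$ and $K_{n,n}$ are the
complete and the complete bipartite graphs, and $I=[0,1]$. Graphs are finite,
and are subdivided so as to have no loops or multiple edges. A \emph{topological
embedding} of a compact polyhedron is an injective continuous map. The symbol
$K\emb L$ means that there is a piecewise linear embedding of $K$ into $L$.

\begin{theorem}[\cite{Sk03}]
Suppose that each of the connected graphs $G_1,\dots,G_n$ has a vertex of degree
at least $3$, that is, is not a point, an arc or a circle. Put
$$
K=G_1\times\dots\times G_n\times(S^1)^s\times I^i,\qquad m=2n+s+i,
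$$
where $n,s,i\ge0$ are not all zero. The least $d$ for which $K\emb\R^d$ is
$$
d=\begin{cases}
m,   &\text{if $i>0$ or some $G_k$ is planar;}\hspace{5.1em}(1)\\
m+1, &\text{if $i=0$ and all $G_k$ are nonplanar.}\hspace{3em}(2)
\end{cases}
$$
The answer for topological embeddings is the same.
\end{theorem}

For two nonplanar graphs, non-embeddability into $\R^4$ was proved by Ummel
\cite{Um78} with the help of spectral sequences. The general question is due to
Dranishnikov; see \cite{Sk03} for its history. The difficult part of Theorem~1
is the lower bound in case~(2). In \cite{Sk03} it is reduced to a statement on
almost embeddings of $(K_5)^n$, and then to a higher-dimensional version of the
Sachs theorem on linked cycles. The latter is proved by following a sum of
intersection indices along a generic homotopy and evaluating the sum on a model
embedding. Topological embeddings are treated afterwards, by means of Bryant's
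approximation theorem. The survey \cite{Sko24} explains this method for linear
embeddings in low dimensions.

Our proof needs no linking numbers, generic homotopies or approximation, and no
reduction of one kind of factor to another. Instead it uses the first properties
of homology modulo~$2$ and the following textbook theorem.

\begin{borsuk}[{\cite{Bor33}, \cite[Proposition 2B.6]{Hat02}}]
A continuous map $g\colon S^{k}\to S^{k}$, $k\ge1$, satisfying $g(-v)=-g(v)$ for
all $v$ has odd degree.
\end{borsuk}

The only other result we quote is the planarity criterion, which is used in
\cite{Sk03} as well.

\begin{kuratowski}[{\cite[Theorem 4.4.6]{Die17}}]
A graph embeds piecewise linearly into $\R^2$ if and only if it has no subgraph
homeomorphic to $K_5$ or $K_{3,3}$.
\end{kuratowski}

Products of graphs carry the product cell decomposition. All chains are cellular,
with coefficients in $\Z/2\Z$, so that
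$\partial(a\times b)=\partial a\times b+a\times\partial b$. A chain and the union
of its closed cells are denoted by the same letter. The \emph{deleted product}
of a space $X$ is
$$
\widetilde X=\{(x,y)\in X\times X: x\ne y\}.
$$
For an edge $E=OB$, and for a \emph{triod} $Y$ made of three edges
$OB_1,OB_2,OB_3$, define the chains
$$
D_E=OB\times O+O\times OB,\qquad\qquad D_Y=\sum_{j\ne k}OB_j\times OB_k .
$$
The second sum has six terms. Everything we need to know about the factors in
case~(2) is contained in a lemma on three small graphs.

\begin{lemma}
Let $T$ be an edge of $H=K_3$, or a triod in $H=K_5$ or $H=K_{3,3}$. Then there
is a chain $W\subset\widetilde H$, of the same dimension as $D_T$, such that
$D_T+W$ is a cycle.
\end{lemma}

Several ingredients are borrowed. The use of deleted products and antipodal maps
goes back to van Kampen \cite{Kam32} and Flores \cite{Flo34}. Our argument in
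case~(1) is a form of the folklore proof that $Y^n$ does not embed into
$\R^{2n-1}$; see \cite{Sko07}. We prove Lemma~1 by a formula, but for $K_5$ and
$K_{3,3}$ it also follows from the computations of Barnett and Farber
\cite[\S4]{BF09}. For $K_5$ our cycle is a half of their six-term cycle, and its
$n$-th power is a sum of the products $T_\alpha\times T_\beta$ of the tori used
in \cite{Sk03}. What seems to be new is that multiplying the cycles $D_T+W$ and
applying Borsuk's theorem settles case~(2) at once.

\heading{The easy part of Theorem 1 and an example.}
We begin with the upper bounds and the inequality $d\ge m$.

\begin{proof}[Proof of the upper bounds in Theorem 1]
The annulus $S^1\times I$ embeds into $I^2$. Also, $G\times I\emb I^3$ for each
$G=G_k$. To see this, place the vertices of $G$ on the curve $(u,u^2,u^3)$ and
draw the edges straight. No four vertices are coplanar, so this embeds $G$. Take
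$\varepsilon>0$ smaller than the distance between any two disjoint edges, and map
$(x,t)\in G\times I$ to $x+(0,0,\varepsilon t)$. If $(x,t)$ and $(x',t')$ have the
same image, then $x$ and $x'$ lie on equal or adjacent edges and have the same
first two coordinates. No three points of the parabola $(u,u^2)$ are collinear,
so $x=x'$, and then $t=t'$.

Writing $I^k=I^{k-1}\times I$, we conclude that for $k\ge1$
$$
P\emb I^k\quad\text{implies}\quad
P\times I\emb I^{k+1},\quad P\times S^1\emb I^{k+1},\quad P\times G\emb I^{k+2}.
$$
Now embed one factor of $K$ and add the others one at a time. In case~(1) start
with $I\emb I^1$ or with a planar $G_k\emb I^2$; the result is $K\emb I^m$. In
case~(2) start with $G_1\emb I^3$ or with $S^1\emb I^2$; the result is
$K\emb I^{m+1}$.
\end{proof}

These embeddings are piecewise linear, and the lower bounds will be proved for
topological embeddings. Thus both versions of Theorem~1 will follow. If $m=1$,
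then $K$ is $I$ or $S^1$ and the theorem is obvious, so let $m\ge2$.

\begin{proof}[Proof of the lower bound in case (1)]
Identify an edge $E=OB$ with $[0,1]$, where $O=0$. The map $(x,y)\mapsto x-y$ is a
homeomorphism of $D_E$ onto $[-1,1]$. Next, draw a triod $Y$ in the plane so that
$O=0$ and $B_1,B_2,B_3$ are unit vectors at angles of $120^\circ$. The vectors
$\pm B_j$ cut the plane into six sectors. The map $(x,y)\mapsto x-y$ takes
$OB_j\times OB_k$ to the rhombus spanned by $B_j$ and $-B_k$, and there is exactly
one such rhombus in each sector. So this map is a homeomorphism of $D_Y$ onto a
six-pointed star, which we rescale radially to the square $[-1,1]^2$. In both
cases the exchange $(x,y)\mapsto(y,x)$ becomes $v\mapsto-v$.

Denote all the factors of $K$ by $H_1,\dots,H_r$. Choose a triod in each $G_k$ and
an edge in each remaining factor, and let $D_t\subset H_t\times H_t$ be the
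corresponding chains. Put
$$
D=D_1\times\dots\times D_r\ \subset\ \prod_{t=1}^r(H_t\times H_t)=K\times K .
$$
Then $D\cong[-1,1]^m$, and the exchange of the two copies of $K$ acts on this cube
as $v\mapsto-v$. The diagonal of $K\times K$ is the fixed set of the exchange, so
it meets $D$ only at the center. Hence $\partial D$ is an $(m-1)$-sphere in
$\widetilde K$, on which the exchange is the antipodal map.

For a topological embedding $f\colon K\to\R^m$ define
$$
\widetilde f\colon\widetilde K\to S^{m-1},\qquad
\widetilde f(x,y)=\frac{f(x)-f(y)}{|f(x)-f(y)|}.
$$
Since $\widetilde f(y,x)=-\widetilde f(x,y)$, Borsuk's theorem shows that
\begin{equation}
\text{the restriction $\widetilde f\colon\partial D\to S^{m-1}$ has odd degree.}
\tag{$*$}
\end{equation}
In particular, $\widetilde f$ is surjective, so $f(K)$ is not contained in a
hyperplane. Therefore $K$ does not embed into $\R^{m-1}$.
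\end{proof}

Hypothesis~(1) was not used in this proof, so $(*)$ is available in case~(2) too.
The following example only motivates the next step.

\smallskip
\textbf{Example.} For $K=K_5$ the sphere $\partial D$ is a closed polygon with 12
edges, along which two points change places inside a triod. If $K_5$ lay in the
plane, then by $(*)$ the vector joining the two points would make an odd number of
turns. By Lemma~1 the polygon bounds modulo~$2$ in $\widetilde{K_5}$, so this
number would also be even.

For $K=K_5\times K_5$ it is useless to multiply two cycles lying in
$\widetilde{K_5}$. Indeed, pairs of points that differ in both coordinates are
separated already by a map $K\to K_5\emb\R^3$. The cycle $D_Y+W$, however, touches
the diagonal. So its square also contains pairs that differ in just one coordinate.

\heading{The lower bound in case (2) modulo Lemma 1.}
By Kuratowski's theorem we may pass to subgraphs and assume that every $G_k$ is
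$K_5$ or $K_{3,3}$. Triangulate every circle factor as $K_3$. Since $i=0$, Lemma~1
applies to all the factors $H_t$. It gives chains $W_t\subset\widetilde{H_t}$ such
that $D_t+W_t$ are cycles. Their product is an $m$-cycle in $K\times K$. Expand it:
$$
(D_1+W_1)\times\dots\times(D_r+W_r)=D+U,
$$
where $U$ is the sum of the terms having at least one factor $W_t$. If $(x,y)$
belongs to a term with the factor $W_t$, then $x$ and $y$ differ in the $t$-th
coordinate. Thus
$$
U\subset\widetilde K\qquad\text{and}\qquad\partial U=\partial D .
$$
So the fundamental class of the sphere $\partial D$ vanishes in
$H_{m-1}(\widetilde K;\Z/2\Z)$. Consequently, every continuous map
$\widetilde K\to S^{m-1}$ has even degree on $\partial D$. By $(*)$, there is no
topological embedding $K\to\R^m$. \qed

\heading{End of the proof of Theorem 1.}
Only the construction of the chains $W$ is left.

\begin{proof}[Proof of Lemma 1]
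Let $H=K_3$ have vertices $O,A,B$, and let $T=OB$. Then $D_T$ is a path with the
ends $(B,O)$ and $(O,B)$. Take for $W$ the path
$$
(B,O)\to(A,O)\to(A,B)\to(O,B).
$$
At each step one point runs along an edge while the other stays at the opposite
vertex, so $W\subset\widetilde H$.

Now let $T$ be the triod with edges $OB_1,OB_2,OB_3$. If $H=K_5$, call the fifth
vertex $A$. If $H=K_{3,3}$, call the two remaining vertices $A$ and $A'$, so that
the parts are $\{O,A,A'\}$ and $\{B_1,B_2,B_3\}$. In either graph, deleting the
vertices $A$ and $B_j$ leaves a cycle
$$
C_j=OB_k+OB_l+L_j,\qquad\{j,k,l\}=\{1,2,3\},
$$
where $L_j$ is the edge $B_kB_l$ in $K_5$, and the path $B_kA'B_l$ in $K_{3,3}$.
The sum $C=C_1+C_2+C_3$ is the triangle $B_1B_2B_3$ in $K_5$, and is zero in
$K_{3,3}$. Put
$$
Z=\sum_{j=1}^3(OB_j+B_jA)\times C_j\ +\ OA\times C;
$$
here and below the term $OA\times C$ is omitted for $K_{3,3}$. Since $C_j$ and $C$
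are cycles,
$$
\partial Z=(O+A)\times(C_1+C_2+C_3+C)=0 .
$$
The terms $OB_j\times(OB_k+OB_l)$ of $Z$ add up to $D_T$. Hence $Z=D_T+W$, where
$$
W=\sum_{j=1}^3\bigl(OB_j\times L_j+B_jA\times C_j\bigr)\ +\ OA\times C .
$$
In each product in this formula the two factors are disjoint subgraphs of $H$.
Thus $W\subset\widetilde H$. This proves Lemma~1, and with it Theorem~1.
\end{proof}

\textbf{Remark.} The argument also recovers the stronger statement on almost
embeddings \cite[Lemma~2]{Sk03}. Let $K$ be a product of copies of $K_5$, $K_{3,3}$
and $K_3$, with $m\ge2$. In case~(2) we needed $\widetilde f$ only on $U$, which
contains $\partial D$. Each cell of $U$ is a product of two disjoint closed cells
of $K$. Hence for every continuous map $K\to\R^m$ the images of some two disjoint
closed cells intersect.

\end{document}
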